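\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\epf}{\hfill$\Box$}

\begin{document}
\title{Order-optimal subspace packings in the spectral distance and
approximate Hopf fibrations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of growth of Grassmannian packings in the
spectral distance. For all $n\ge 2k$, the largest number of
$k$-dimensional subspaces of $\R^n$ whose pairwise smallest principal
angles are at least $\delta$ is $\Theta(\delta^{-(n-k)})$. Greedy
packing guarantees the exponent $n-2k+1$, and linear families reach
$n-k$ only under a Hurwitz--Radon condition. We also find the exact
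order for every other principal angle, over both $\R$ and
$\mathbb{C}$. The packings come from cyclic division algebras.

We further show that an order-optimal packing can be made to pass
within $O(\delta)$ of every unit vector, so that approximate
fibrations of a sphere by great spheres face no topological or
divisibility obstruction. Finally, uniformly transverse families of
subspaces can have Hausdorff dimension arbitrarily close to $n-k$,
and the value $n-k$ is attained exactly in the Hurwitz--Radon cases.
\end{abstract}

\section{Introduction}\label{sec:intro}
In non-coherent communication and in the recovery of block-sparse
signals, information is carried by the choice of a subspace. If the
receiver may see only one noisy vector of that subspace, then two
subspaces can be told apart only when every direction of one is far
from the other. The relevant distance is then the smallest principal
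angle. Sets of subspaces that are well separated in this sense are
discrete relatives of the Hopf fibrations, which exist only in a few
dimensions. We ask how much of this restriction survives for finite
sets.

\subsection{Structure of the paper}
The rest of this section states the problem, reviews the known
bounds, and collects two standard tools.

Section \ref{sec:packing} gives the exact order of the packing
numbers (Theorem \ref{thm:packing}) and applies it to the noisy
operator channel. Section \ref{sec:hopf} constructs packings that
are also coverings of the sphere (Theorem \ref{thm:hopf}). Section
\ref{sec:uniform} treats infinite families that are separated at
every scale, and locates the point at which topology intervenes
(Theorem \ref{thm:uniform}).

Section \ref{sec:compare} compares the constructions and Section
\ref{sec:conclusion} concludes. The longer proofs are in the
appendices.

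\subsection{Describing the packing problem}
Let $\F$ be $\R$ or $\mathbb{C}$, and put $\beta=\dim_\R\F$. Let $G$
be the set of $k$-dimensional subspaces ($k$-planes) of $\F^n$. Any
two $k$-planes share a nonzero vector when $n<2k$, so we assume
\[
m:=n-k\ \ge\ k\ \ge\ 1 .
\]
We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values,
$\|\cdot\|=\sigma_1$ for the operator norm, and $|\cdot|$ for the
length of a vector. The letters $c,C$ denote positive constants that
depend only on $n$ and may change from line to line. We write
$A\asymp B$ when $cB\le A\le CB$.

Let $P_U$ be the orthogonal projection onto $U$. The sines of the
principal angles between $U,V\in G$, in decreasing order, are
\begin{equation}\label{eq:sines}
s_i(U,V)=\sigma_i\big((I-P_V)P_U\big),\qquad 1\le i\le k .
\end{equation}
The largest one, $s_1=\|P_U-P_V\|$, is a metric on $G$. The smallest,
\begin{equation}\label{eq:spec}
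s_k(U,V)=\min_{x\in U,\ |x|=1}\operatorname{dist}(x,V),
\end{equation}
is called the \emph{spectral distance} \cite{DHST}.

\begin{defn}
For $1\le d\le k$ and $0<\delta\le1$, let $N_d(\delta)$ be the largest
size of a subset of $G$ in which $s_d(U,V)\ge\delta$ for all
$U\ne V$. Throughout, $t:=k-d+1$.
\end{defn}

The problem is to find the order of $N_d(\delta)$ as $\delta\to0$,
above all for $d=k$. For $d\ge2$ the function $s_d$ violates the
triangle inequality, and the usual comparison of packing and covering
by balls does not determine this order.

\subsection{Existing constructions and bounds}

\subsubsection{Small packings}
Packings in the chordal distance were studied in \cite{CHS,BN}. For
the spectral distance, Dhillon, Heath, Strohmer and Tropp \cite{DHST}
computed packings numerically and proved a Rankin-type bound, which
can be met only by equi-isoclinic subspaces. The packings with $n=2k$
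that meet it are governed by the Hurwitz--Radon numbers \cite{FGI},
and the regime of growing dimension is considered in \cite{CTX}. In a
fixed dimension the Rankin-type bound does not tend to zero with the
size of the packing.

\subsubsection{Greedy packings}
The set $\{V: s_d(U,V)=0\}$ has real codimension $\beta t(m-d+1)$.
Choosing planes one at a time, each outside the neighborhoods
excluded so far, guarantees
\begin{equation}\label{eq:greedy}
N_d(\delta)\ge c\,\delta^{-\beta t(m-d+1)} .
\end{equation}
For the spectral distance in $\R^{2k}$ this is only $c/\delta$.

\subsubsection{Fibrations and linear spaces of matrices}
For $1<k<n$, continuous fibrations of $S^{n-1}$ by great
$(k-1)$-spheres exist only for $k=2,4$ with $k\mid n$, and for
$(k,n)=(8,16)$; see \cite{OT}.

More generally, sampling a $q$-dimensional real space of $m\times k$
matrices, all nonzero members of which have rank at least $d$, gives
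$N_d(\delta)\ge c\delta^{-q}$. Such spaces are surveyed in \cite{NZ}.
Write $m=2^{4a+b}\cdot(\text{odd})$ with $0\le b\le3$, and let
$\rho(m)=8a+2^b$ be the Hurwitz--Radon number. We will use the theorem
of Adams, Lax and Phillips \cite{Adams,ALP}: \emph{the largest
dimension of a linear space of real $m\times m$ matrices whose nonzero
members are all invertible is $\rho(m)$}. For the spectral distance
in $\R^{2k}$ this method thus stops at the exponent $\rho(k)$, which
is $O(\log k)$ and equals $1$ for odd $k$.

\subsubsection{Arithmetic constructions}
A theorem of M\'ath\'e \cite{Mathe} gives compact sets of real
$k\times k$ matrices with Hausdorff dimension $k$ and invertible
differences. It does not bound the condition numbers of these
differences.

The closest earlier work is in space-time coding. Cyclic division
algebras \cite{SRS} yield matrix lattices with non-vanishing
determinant \cite{KR,EKPKL}. Singular value bounds for their elements
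underlie approximate universality \cite{EKPKL,TV}, and these bounds
persist when rows are deleted \cite{EKPKL,EK}. Matrix codes are turned
into subspace codes by attaching an identity block \cite{DBV,SKK}. The
lower bound of Theorem \ref{thm:packing} is a short deduction from
these ideas. To our knowledge the order of $N_d(\delta)$ has not been
determined before, and Theorems \ref{thm:hopf} and \ref{thm:uniform}
are new.

\subsection{Preliminaries on graphs and non-vanishing determinants}
For $X\in\F^{m\times k}$ define
\[
V_X=\{(u,Xu):u\in\F^k\},\qquad \langle X\rangle=(1+\|X\|^2)^{1/2}.
\]

\begin{lem}\label{lem:graph}
For all $X,Y\in\F^{m\times k}$ and $1\le i\le k$,
\begin{equation}\label{eq:graph}
\frac{\sigma_i(X-Y)}{\langle X\rangle\langle Y\rangle}
\le s_i(V_X,V_Y)\le\sigma_i(X-Y).
\end{equation}
Moreover $G$ is the union of $\binom nk$ \emph{charts}, each of which
becomes $\{V_X:\max_{a,b}|X_{ab}|\le1\}$ after a permutation of
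coordinates.
\end{lem}
\begin{IEEEproof}
The columns of $\binom IX(I+X^*X)^{-1/2}$ are an orthonormal basis of
$V_X$. The matrix $(I+YY^*)^{-1/2}(-Y\ \ I)$ has orthonormal rows and
kernel $V_Y$. Hence the $s_i$ are the singular values of
\[
(I+YY^*)^{-1/2}(X-Y)(I+X^*X)^{-1/2},
\]
which gives (\ref{eq:graph}). For the charts, select the $k\times k$
minor of largest modulus in a basis matrix of the plane and apply
Cramer's rule.
\end{IEEEproof}

\begin{lem}\label{lem:nvd}
For every $m$ there is a lattice $\Lambda\subset\F^{m\times m}$ of full
rank $\beta m^2$ with $|\det Z|\ge1$ for all nonzero $Z\in\Lambda$.
\end{lem}

This is the standard cyclic algebra construction \cite{KR,EKPKL}.
Appendix \ref{app:nvd} gives a proof that covers both fields. We fix
one such $\Lambda$ for each $m$ and $\F$.

\section{Optimality in Every Principal Angle}\label{sec:packing}

\subsection{Explicit order-optimal packings}
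For $M>0$, take the points of $\Lambda$ of norm at most $M/2$, keep
their first $k$ columns, and divide by $M$. Call the resulting set
$\mathcal X_M\subset\F^{m\times k}$. Its members have norm at most
$1/2$.

\begin{lem}\label{lem:code}
We have $|\mathcal X_M|\ge cM^{\beta m^2}$. For all distinct
$X,Y\in\mathcal X_M$ and all $1\le d\le k$,
\begin{equation}\label{eq:code}
\sigma_d(X-Y)\ge M^{-m/t}.
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\Delta\ne0$ be the difference of two of the chosen lattice
points, and let $\Delta'$ consist of its first $k$ columns. Since
$\|\Delta\|\le M$, Hadamard's inequality gives
\[
1\le|\det\Delta|\le M^{m-k}\prod_{i=1}^k\sigma_i(\Delta')
\le M^{m-t}\sigma_d(\Delta')^t .
\]
This is (\ref{eq:code}), and it shows that deleting columns identifies
no two points. By averaging, some ball of radius $M/4$ contains at
least $cM^{\beta m^2}$ points of $\Lambda$. Subtracting one of them
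from all of them gives the count.
\end{IEEEproof}

The matching converse is a metric version of the Singleton bound for
the rank metric \cite{Delsarte}.

\begin{thm}\label{thm:packing}
For all $n\ge2k$, $1\le d\le k$ and $0<\delta\le1$,
\[
N_d(\delta)\asymp\delta^{-\beta(n-k)(k-d+1)} .
\]
In particular, the best minimum spectral distance among $N\ge2$
subspaces is of order $N^{-1/(\beta(n-k))}$. The family
$\{V_X:X\in\mathcal X_M\}$ has optimal order for all $d$ at once.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:packing}.
\end{IEEEproof}

\subsection{Communication over the noisy operator channel}
Soleymani and Mahdavifar \cite{SM} introduced an analog form of the
operator channel of \cite{KK} as a model of non-coherent wireless
networks. Their error correction guarantees use the chordal distance.
In a fixed dimension, a code with chordal distance bounded away from
zero has bounded size, however small the noise is. Theorem
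\ref{thm:packing} shows that the largest code grows without bound.

We measure noise by the largest principal angle. On input $U\in G$, an
adversary picks $U'\in G$ with $s_1(U,U')\le\varepsilon$, then a
subspace $U''\subset U'$ of dimension $k-k_1$, and outputs a subspace
$W\supset U''$ of dimension $k-k_1+k_2$. Thus there are $k_1$ erasures
and $k_2$ errors. A code is zero-error if no two of its members have a
common output.

\begin{prop}\label{prop:channel}
If $k_1+k_2<k$ and $0<\varepsilon\le1/3$, the largest zero-error code
$\mathcal C\subset G$ satisfies
\[
\log|\mathcal C|=\beta(n-k)(k-k_1-k_2)\log\frac1\varepsilon+O(1).
\]
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:packing}.
\end{IEEEproof}

\section{Optimality in Packing and Covering Together}\label{sec:hopf}
The fibers of a fibration are disjoint, and they also fill the sphere.
The packings of Section \ref{sec:packing} imitate only the first
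property, since they miss a fixed neighborhood of $\{u=0\}$.

\begin{defn}
A \emph{$(\delta,K)$-fibration} is a set of $k$-planes in $\F^n$ with
pairwise spectral distances at least $\delta$, such that every unit
vector is within $K\delta$ of one of the planes.
\end{defn}

We cannot simply take a union of packings from different charts,
because nothing keeps their planes apart. Instead we work in one
unbounded chart of $m$-planes in $\F^{2m}$, thin the lattice out
towards infinity, and then intersect with a subspace of dimension $n$.

\paragraph{Accurate approximation along one direction}
The determinant bound is unchanged by linear maps of determinant one,
so $\Lambda$ covers well under all of them. The same principle is used
for axis-parallel boxes in \cite{SW}.

\begin{lem}\label{lem:cover}
There is $\mu>0$, depending only on $\Lambda$, with the following
property. For all $Y\in\F^{m\times m}$, unit vectors $e\in\F^m$, $r>0$
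and $0<a\le1$, some $X\in(ar/\mu)\Lambda$ satisfies
\[
\|X-Y\|\le r,\qquad |(X-Y)e|\le a^m r .
\]
\end{lem}
\begin{IEEEproof}
See Appendix \ref{app:hopf}.
\end{IEEEproof}

\paragraph{Nested shells}
Fix an integer $J\ge0$ and put $\varepsilon=2^{-mJ}$. For $0\le j\le J$
let
\begin{equation}\label{eq:param}
\begin{aligned}
R_j&=2^{mj}, &\qquad r_j&=2^{-m-1}R_j,\\
a_j&=2^{j-J}, & \alpha_j&=a_jr_j/\mu .
\end{aligned}
\end{equation}
Since $\alpha_{j+1}=2^{m+1}\alpha_j$, the lattices $\alpha_j\Lambda$
decrease with $j$. Define
\begin{align*}
\mathcal S_0&=\{X\in\alpha_0\Lambda:\|X\|\le2\},\\
\mathcal S_j&=\{X\in\alpha_j\Lambda:\|X\|\le2R_j,\
\sigma_m(X)\ge r_j\},\quad j\ge1 .
\end{align*}
Each of these square matrices has a graph $V_X\subset\F^m\times\F^m$.
We add the plane $V_\infty=\{0\}\times\F^m$. Nearby shells will be
separated because they share a lattice, and distant shells because
their singular values differ.

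\paragraph{Restriction to $n$ dimensions}
Let $P:\F^m\to\F^{m-k}$ keep the last $m-k$ coordinates, and let
\[
H=\{(u,v)\in\F^m\times\F^m:Pv=0\}\cong\F^n .
\]
Let $\mathcal F_J$ consist of $V_\infty\cap H$ and of the spaces
$V_X\cap H$, for those $X\in\bigcup_j\mathcal S_j$ with $PX$
surjective. All members of $\mathcal F_J$ have dimension $k$, because
$V_\infty\cap H\cong\ker P$ and $V_X\cap H\cong\ker PX$. When $m=k$
this step does nothing.

\begin{thm}\label{thm:hopf}
For all $n\ge2k$ there is $K=K(n)$ such that $\F^n$ has a
$(\delta,K)$-fibration by $k$-planes for every $0<\delta\le1$. More
precisely, the planes of $\mathcal F_J$ have pairwise spectral
distances at least $c\varepsilon$, and they pass within
$2^{m+1}\varepsilon$ of every unit vector of $H$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:hopf}.
\end{IEEEproof}

The range of dimensions is sharp. If $k<n<2k$, a packing consists of a
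single plane, and no constant $K$ works for all $\delta$.

\section{Optimality at All Scales}\label{sec:uniform}
In a Hopf fibration all principal angles between two fibers are equal.
We now relax this to comparability.

\begin{defn}
A set $\mathcal E\subset G$ is \emph{$(d,K)$-transverse} if
$s_1(U,V)\le Ks_d(U,V)$ for all $U,V\in\mathcal E$. Let $D_d(K)$ be
the supremum of the Hausdorff dimensions of such sets in the metric
$s_1$.
\end{defn}

For $d=k$ the members of $\mathcal E$ cut out pairwise disjoint great
spheres. For $d=2$, the condition is a uniform way of forbidding
rank-one differences between the matrices of a chart.

\paragraph{Self-similar families}
Given $0<\eta\le1$, choose $M$ with $M^{-m/t}=\eta$, put
$\lambda=\eta/4$, and use $\mathcal X_M$ as a set of digits:
\begin{equation}\label{eq:cantor}
E_\eta=\Big\{\sum_{j\ge0}\lambda^jX_j:\ X_j\in\mathcal X_M\Big\}.
\end{equation}
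Each level loses a constant factor against the Singleton bound, and
this loss becomes negligible in the dimension as $\eta\to0$. The
second part of the next theorem says when it can be avoided entirely.

\begin{thm}\label{thm:uniform}
Let $q=\beta(n-k)(k-d+1)$.
\begin{enumerate}
\item For all $K\ge3$, we have $q-C/\log K\le D_d(K)\le q$.
\item We have $D_d(K)=q$ for some $K$ if and only if $\F^{m\times k}$
has a real linear subspace of dimension $q$ whose nonzero members have
rank at least $d$. For $\F=\R$ and $d=k$, this happens if and only if
$k\le\rho(n-k)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:uniform}.
\end{IEEEproof}

\section{Comparing the Constructions}\label{sec:compare}
Table \ref{tab} lists exponents of $1/\delta$ for real packings in the
spectral distance. The column for linear families is the largest
dimension of a real space of $m\times k$ matrices whose nonzero members
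are injective.

\begin{table}[h]
\caption{Exponents for the spectral distance over $\R$}\label{tab}
\centering
\begin{tabular}{c|c|c|c}
$(k,n)$ & Greedy (\ref{eq:greedy}) & Linear & Theorem \ref{thm:packing}\\
\hline
$(2,4)$ & 1 & 2 & 2\\
$(2,5)$ & 2 & 2 & 3\\
$(3,6)$ & 1 & 1 & 3\\
$(6,12)$ & 1 & 2 & 6\\
$(16,32)$ & 1 & 9 & 16\\
$(k,2k)$ & 1 & $\rho(k)$ & $k$
\end{tabular}
\end{table}

The case $(3,6)$ shows the contrast most simply. For real $3\times3$
matrices, $\det(X-Y)$ changes sign when $X$ and $Y$ are exchanged. Two
points of a disc can be exchanged without meeting, so every embedded
disc of $3$-planes in $\R^6$ contains two planes that share a line.
Nevertheless there are uniformly transverse Cantor families of
dimension arbitrarily close to $3$, and $S^5$ has
$(\delta,K)$-fibrations by great $2$-spheres for every $\delta$.

\section{Conclusion}\label{sec:conclusion}
We determined the order of growth of subspace packings in the spectral
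distance and in every other principal angle. For $\F=\R$ and the
spectral distance, the findings are as follows.
\begin{itemize}
\item For all $n\ge2k$, the largest packing has
$\Theta(\delta^{-(n-k)})$ planes.
\item A packing can cover the sphere to within a constant multiple of
its separation.
\item Uniformly transverse families approach dimension $n-k$ for all
$n\ge2k$, and reach it only when $k\le\rho(n-k)$.
\end{itemize}
The results are for fixed $n$. Our constants deteriorate quickly with
$n$, and we have determined neither their best values nor the behavior
of the packing numbers when $\delta$ is fixed and $n$ grows.

\appendices

\section{Proofs Relating to the Packing Numbers}\label{app:packing}

\subsection{Proof of Theorem \ref{thm:packing}}
By Lemmas \ref{lem:graph} and \ref{lem:code}, the graphs of the members
of $\mathcal X_M$ are at least $cM^{\beta m^2}$ in number, and for
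every $d$ they satisfy $s_d\ge\frac45M^{-m/t}$. Choosing $M$ with
$\frac45M^{-m/t}=\delta$ gives $N_d(\delta)\ge c\delta^{-\beta mt}$.

For the converse, let $\pi X$ denote the first $t$ columns of
$X\in\F^{m\times k}$. Replacing these columns by zero leaves a matrix
of rank at most $d-1$, so
\begin{equation}\label{eq:pi}
\sigma_d(X)\le\|\pi X\|\le\|X\| .
\end{equation}
Consider the members $V_X$ of a packing that lie in one chart. By
(\ref{eq:graph}) and (\ref{eq:pi}), the matrices $\pi X$ are
$\delta$-separated in the Frobenius norm. They lie in a ball of radius
$\sqrt{mt}$ in $\R^{\beta mt}$. Comparing volumes and summing over the
charts,
\[
N_d(\delta)\le\binom nk\Big(1+\frac{2\sqrt{mt}}{\delta}\Big)^{\beta mt}.
\]
The remaining claims follow by solving for $\delta$. \epf

\subsection{Proof of Proposition \ref{prop:channel}}
Put $d=k_1+k_2+1$, so that $t=k-k_1-k_2$.

Suppose that $U$ and $V$ have a common output $W$, obtained through
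$U',U''$ and $V',V''$. Then
\[
\dim(U''\cap V'')\ge2(k-k_1)-\dim W=t,
\]
so $s_d(U',V')=0$. By (\ref{eq:sines}), $s_d$ is $1$-Lipschitz in each
argument for the metric $s_1$. Hence $s_d(U,V)\le2\varepsilon$.

Conversely, suppose that $s_d(U,V)\le\varepsilon$. Replace the
principal vectors of $U$ belonging to the $t$ smallest angles by their
partners in $V$. The resulting plane $U'$ has
$s_1(U,U')\le\varepsilon$ and shares a $t$-plane with $V$. Extend this
$t$-plane by $k_2$ dimensions inside $U'$ to get $U''$, and inside $V$
to get $V''$. Then $\dim(U''+V'')\le k-k_1+k_2\le n$, so $U$ and $V$
have a common output.

The largest code therefore has size between $N_d(3\varepsilon)$ and
$N_d(\varepsilon)$, and Theorem \ref{thm:packing} applies. \epf

\section{Proofs Relating to Approximate Fibrations}\label{app:hopf}

\subsection{Proof of Lemma \ref{lem:cover}}
Let $\det g=1$. The lattice $\Lambda g$ has the same covolume as
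$\Lambda$. Its nonzero elements have determinant of modulus at least
$1$, and hence norm at least $1$. By Minkowski's second theorem the
product of its successive minima is bounded independently of $g$. As
each minimum is at least $1$, the largest one is bounded too. So the
covering radius of $\Lambda g$ in the operator norm is at most some
$\mu$ independent of $g$.

Now take $g=a(I-ee^*)+a^{1-m}ee^*$. There is $X\in(ar/\mu)\Lambda$ with
$\|(X-Y)g\|\le ar$. The lemma follows from $\|g^{-1}\|\le1/a$ and
$g^{-1}e=a^{m-1}e$. \epf

\subsection{Proof of Theorem \ref{thm:hopf}: separation}
From (\ref{eq:param}),
\begin{equation}\label{eq:alpha}
R_j\le\frac1\varepsilon,\qquad a_j^m=\varepsilon R_j,\qquad
\alpha_j^m=\frac{\varepsilon R_j^{m+1}}{(2^{m+1}\mu)^m}.
\end{equation}
By (\ref{eq:spec}), the spectral distance cannot decrease when two
planes are replaced by subspaces of themselves. It is therefore enough
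to separate the $m$-planes in $\F^{2m}$.

Let $X\in\mathcal S_j$ and $X'\in\mathcal S_i$ be distinct, with
$i\le j$. Since $\langle X\rangle\le3R_j$ and
$\langle X'\rangle\le3R_i$, Lemma \ref{lem:graph} for square matrices
gives
\[
s_m(V_X,V_{X'})\ge\frac{\sigma_m(X-X')}{9R_iR_j}.
\]

Suppose first that $r_j\ge4R_i$. Then $j\ge1$, and
$\sigma_m(X-X')\ge r_j-2R_i\ge r_j/2$. Thus
\[
s_m(V_X,V_{X'})\ge\frac{2^{-m-1}}{18R_i}\ge c\varepsilon .
\]

Otherwise $R_j<2^{m+3}R_i$. The difference $X-X'$ is a nonzero element
of $\alpha_i\Lambda$ of norm at most $4R_j$, so
$\sigma_m(X-X')\ge\alpha_i^m/(4R_j)^{m-1}$. By (\ref{eq:alpha}),
\[
s_m(V_X,V_{X'})\ge
\frac{\varepsilon\,(R_i/R_j)^m}{9\cdot4^{m-1}(2^{m+1}\mu)^m}
\ge c\varepsilon .
\]

Finally, $s_m(V_X,V_\infty)=1/\langle X\rangle\ge\varepsilon/3$.

\subsection{Proof of Theorem \ref{thm:hopf}: covering}
Let $w=(u,v)\in H$ be a unit vector. If $|u|\le\varepsilon$, then $w$ is
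within $\varepsilon$ of $(0,v)\in V_\infty\cap H$. Assume now that
$|u|>\varepsilon$, and put
\[
\tau=|v|/|u|<R_J,\qquad \tau_+=\max(\tau,1).
\]
Let $j\ge0$ be the least index with $\tau\le R_j$. Then
\begin{equation}\label{eq:tau}
2r_j\le\tau_+\le R_j,\qquad |u|\le1/\tau_+\le1/(2r_j).
\end{equation}

Let $e=u/|u|$. Choose a unit vector $f\in\ker P$ with $v=|v|f$, and a
unitary matrix $Q$ over $\F$ with $Qe=f$. The matrix
\[
Y=\tau fe^*+\tau_+Q(I-ee^*)
\]
satisfies $Yu=v$, $\|Y\|\le\tau_+$ and $PY=\tau_+PQ$. Lemma
\ref{lem:cover}, with $a=a_j$ and $r=r_j$, provides
$X\in\alpha_j\Lambda$ such that
\begin{equation}\label{eq:approx}
\|X-Y\|\le r_j,\qquad
|Xu-v|\le|u|\,a_j^mr_j\le\varepsilon R_j/2,
\end{equation}
where we used (\ref{eq:alpha}) and (\ref{eq:tau}). In particular
$\|X\|\le2R_j$.

\emph{Case $j\ge1$.} Here $\tau=\tau_+$ and $Y=\tau Q$, so
$\sigma_m(X)\ge\tau-r_j\ge r_j$. Hence $X\in\mathcal S_j$ and $PX$ is
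surjective. The point $z=(X^{-1}v,v)$ lies in $V_X\cap H$, and by
(\ref{eq:approx}),
\[
|z-w|=|X^{-1}(v-Xu)|\le\frac{\varepsilon R_j}{2r_j}=2^m\varepsilon .
\]

\emph{Case $j=0$.} Here $X\in\mathcal S_0$ and $\tau_+=1$. The $m-k$
singular values of $PY$ equal $1$, so those of $PX$ are at least
$1-r_0\ge3/4$, and $PX$ is surjective. As $Pv=0$, we have
$|PXu|\le\varepsilon/2$. So there is $b\in\F^m$ with $PXb=PXu$ and
$|b|\le2\varepsilon/3$ (take $b=0$ if $m=k$). The point
$z=(u-b,X(u-b))$ lies in $V_X\cap H$, and
\[
|z-w|\le|Xu-v|+\langle X\rangle|b|\le3\varepsilon\le2^{m+1}\varepsilon .
\]

This proves the claims about $\mathcal F_J$. Let $c_0$ be the constant
obtained for the separation. For $\delta\le c_0$, take the largest $J$
with $c_02^{-mJ}\ge\delta$. Then $\mathcal F_J$ is a
$(\delta,K)$-fibration with $K=2^{2m+1}/c_0$. For $\delta>c_0$ we have
$K\delta>1$, and a single plane suffices. \epf

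\section{Proofs Relating to Transverse Families}\label{app:uniform}

\subsection{Proof of Theorem \ref{thm:uniform}, part 1}
Take $\eta=3/K$ in (\ref{eq:cantor}). The members of $E_\eta$ have norm
at most $2/3$. Suppose that the digit sequences of $X,Y\in E_\eta$ first
differ at position $j$. Then
\[
X-Y=\lambda^j(\Delta+T),
\]
where $\|\Delta\|\le1$, $\sigma_d(\Delta)\ge\eta$ and
$\|T\|\le\lambda/(1-\lambda)\le\eta/3$. Lemma \ref{lem:graph} gives
\[
s_1(V_X,V_Y)\le\tfrac43\lambda^j,\qquad
s_d(V_X,V_Y)\ge\tfrac9{13}\cdot\tfrac23\,\eta\lambda^j .
\]
The ratio is below $3/\eta$, so the graphs form a $(d,K)$-transverse
set.

The same estimate shows that the first-level pieces of the self-similar
set $E_\eta$ are disjoint. Its Hausdorff dimension is therefore its
similarity dimension \cite{Hutchinson}, namely
\[
\frac{\log|\mathcal X_M|}{\log(1/\lambda)}
\ge\frac{q\log(1/\eta)+\log c}{\log(4/\eta)}
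\ge q-\frac{C}{\log K}.
\]
The map $X\mapsto V_X$ is bi-Lipschitz on bounded sets, so it preserves
this dimension.

For the upper bound, let $E\subset\F^{m\times k}$ represent the part of
a $(d,K)$-transverse set in one chart. With $K'=(1+mk)K$, Lemma
\ref{lem:graph} gives
\begin{equation}\label{eq:elliptic}
\|X-Y\|\le K'\sigma_d(X-Y)\qquad\text{for all }X,Y\in E .
\end{equation}
By (\ref{eq:pi}), the map $\pi:E\to\F^{m\times t}\cong\R^q$ is
bi-Lipschitz onto its image. Hence $\dim E\le q$. \epf

\subsection{Proof of Theorem \ref{thm:uniform}, part 2}
Suppose that a subspace as in the statement exists. By compactness,
$\|X\|/\sigma_d(X)$ is bounded on its nonzero members. By Lemma
\ref{lem:graph}, the graphs of the members of its unit ball form a
$(d,K)$-transverse set of dimension $q$, for some $K$.

For the converse we use a blow-up argument, in the manner of
Furstenberg's microsets \cite{Furstenberg}. Suppose that $D_d(K)=q$, and
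let $b\ge2$ be an integer. There is a bounded set $E$ satisfying
(\ref{eq:elliptic}) with
\[
\dim\pi E=\dim E>\frac{\log(b^q-1)}{\log b}.
\]
Some $b$-adic cube of $\R^q$ must have all of its $b^q$ children meeting
$\pi E$. Otherwise $\pi E$ would meet only $O((b^q-1)^j)$ cubes of side
$b^{-j}$, contrary to the inequality above.

Condition (\ref{eq:elliptic}) is preserved by translations and
dilations. We may thus assume that this cube is $[0,1]^q$. Keep one
member of $E$ above each child, and translate the last $d-1$ columns so
that they vanish for one of these members. Call the resulting finite set
$E^{(b)}$. By (\ref{eq:pi}) and (\ref{eq:elliptic}), the sets $E^{(b)}$
are uniformly bounded.

Let $E^\infty$ be a limit of these sets in the Hausdorff metric, along a
sequence $b\to\infty$. It satisfies (\ref{eq:elliptic}), and
$\pi E^\infty=[0,1]^q$. Hence $\pi$ has a Lipschitz inverse
$\phi:[0,1]^q\to E^\infty$. By Rademacher's theorem, $\phi$ has a
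derivative $L$ at some interior point. Passing to the limit in the
difference quotients,
\[
\pi Lx=x,\qquad \|Lx\|\le K'\sigma_d(Lx)\qquad(x\in\R^q).
\]
The image of $L$ is the required subspace.

Finally, let $\F=\R$ and $d=k$, so that $q=m$. Such a subspace amounts
to a bilinear map $\R^m\times\R^k\to\R^m$ that vanishes only when one of
its arguments does. Fixing the second argument instead of the first, this
is the same as a $k$-dimensional space of $m\times m$ matrices whose
nonzero members are invertible. By the theorem of Adams, Lax and
Phillips, it exists if and only if $k\le\rho(m)$. \epf

\section{Lattices with Non-Vanishing Determinant}\label{app:nvd}
We prove Lemma \ref{lem:nvd}. By Dirichlet's theorem, choose a prime
$p\equiv1\pmod{2m}$ and a prime $\ell\equiv1\pmod4$ that is a primitive
root modulo $p$. The subfield $\mathbb L_0$ of degree $m$ of the $p$-th
cyclotomic field is cyclic and totally real, and $\ell$ is inert in it.

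If $\F=\R$, put $\mathbb K=\Q$, $\mathbb L=\mathbb L_0$ and
$\gamma=\ell$. If $\F=\mathbb C$, put $\mathbb K=\Q(\imath)$ and
$\mathbb L=\mathbb L_0(\imath)$, and let $\gamma$ be a Gaussian prime
dividing $\ell$. In both cases $\mathbb L/\mathbb K$ is cyclic of degree
$m$; let $\theta$ generate its Galois group. The residue field of
$\gamma$ has $\ell$ elements, and that of any prime of $\mathbb L$ above
it has at least $\ell^m$. So $\mathcal O_{\mathbb L}/\gamma$ is a field.

For $x\in\mathbb L$ let
$D(x)=\operatorname{diag}(x,\theta x,\dots,\theta^{m-1}x)$. Let $\Gamma$
have ones on the superdiagonal, $\gamma$ in the lower left corner, and
zeros elsewhere. Then $\Gamma^m=\gamma I$ and
$\Gamma D(x)=D(\theta x)\Gamma$. Define
\[
\Lambda=\Big\{\sum_{j=0}^{m-1}D(x_j)\Gamma^j:\
x_j\in\mathcal O_{\mathbb L}\Big\}.
\]
The Minkowski embedding makes $D(\mathcal O_{\mathbb L})$ a full lattice
in the diagonal matrices over $\F$. The powers $\Gamma^j$, $0\le j<m$,
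occupy the $m$ disjoint cyclic diagonals. Hence $\Lambda$ is a full
lattice in $\F^{m\times m}$.

Let $Z\in\Lambda$ be nonzero. Applying $\theta$ to its entries gives
$\Gamma Z\Gamma^{-1}$. So $\det Z$ is an algebraic integer fixed by
$\theta$, and it lies in $\mathbb Z$ or $\mathbb Z[\imath]$. It remains
to show that it is not zero.

After dividing $Z$ by a power of $\gamma$, we may assume that some $x_j$
is not divisible by $\gamma$. Take the least such $j$. Then
\[
Z\Gamma^{-j}=\sum_{i\ge j}D(x_i)\Gamma^{i-j}
+\sum_{i<j}D(x_i/\gamma)\Gamma^{m+i-j}.
\]
This matrix has entries in $\mathcal O_{\mathbb L}$. Modulo $\gamma$ it
is upper triangular, and its diagonal entries are the conjugates of
$x_j$, all nonzero in the field $\mathcal O_{\mathbb L}/\gamma$. Thus
$\det Z\ne0$, and $|\det Z|\ge1$. \epf

\end{document}
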